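\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=35truemm,bottom=35truemm,left=25truemm,right=25truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ty}[1]{\mathrm{#1}}
\newcommand{\ed}{\;\mbox{---}\;}

\title{Fibers of Cyclic Covering Fibrations via Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14D06}
\keywords{fibered surface, singular fiber, cyclic covering}

\begin{document}

\begin{abstract}
We give a short proof of Enokizono's classification of the fibers of primitive cyclic covering fibrations of type $(4,0,3)$, including the negativity of their local signatures. On the ruled surface under the covering, the canonical divisor plus one third of the branch curve has degree zero on every fiber component. This leaves seven shapes for a reducible fiber of the ruling, and no singularity has to be resolved. The same idea yields his $12$ types of hyperelliptic fibers of genus $3$ and their Horikawa indices.
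\end{abstract}

\maketitle

\section*{Introduction}

By a fibration $f\colon S\to B$ we mean a morphism with connected fibers from a smooth complex projective surface onto a smooth curve. We call it {\it relatively minimal} when no fiber contains a $(-1)$-curve. We write $F_p$ for the fiber over $p$, $K_f$ for the relative canonical divisor, and $\chi_f=\deg f_*\mathcal{O}(K_f)$.

The singular fibers were determined by Kodaira \cite{Ko} in genus $1$ and by Namikawa and Ueno \cite{NU} in genus $2$. Horikawa \cite{Ho} sorted the fibers of genus $2$ by their contribution to $K_f^2-2\chi_f$. Enokizono \cite{En1} extended this contribution, the Horikawa index, to cyclic coverings of ruled surfaces, together with a local signature. In \cite{En2} he classified the fibers of triple coverings of genus $4$ and of double coverings of genus $3$. His proof passes to a $\PP^1$-bundle, encodes the infinitely near singular points of the branch curve in singularity diagrams, enumerates the admissible sequences of diagrams, and resolves each of them. We know of no other proof.

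In this paper we obtain both classifications from the adjunction formula. For triple coverings we stay on a ruled surface $W$ where the branch curve $R$ is smooth. Once the vertical $(-1)$-curves missing $R$ are contracted, $K_W+\frac13R$ is non-negative on each fiber component. It has degree zero on a fiber, hence on each component. So only $(-1)$-, $(-2)$- and $(-3)$-curves occur in a reducible fiber, and the self-intersection number of a curve determines its intersection with $R$.

The definitions are in \S1. In \S2 we prove the fact just described and list the fibers of $W$. In \S3 we take their triple coverings and obtain the main theorem of \cite{En2} (Theorems 0.1 and 3.1 there; we use the numbering of the arXiv version).

\begin{thm}
Primitive cyclic covering fibrations of type $(4,0,3)$ have exactly $32$ classes of fibers of types $(0)$, $(\ty{III}),\dots,(\ty{VIII})$ and, if the length of the chains of $(-2)$-curves is disregarded, exactly $9$ classes of types $(\ty{I})$, $(\ty{II})$. They have no other fibers. Every singular fiber has negative local signature.
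\end{thm}

\begin{cor}
Such a fibration satisfies $K_f^2=\frac{24}{7}\chi_f+\sum_p\Ind(F_p)$, with $\Ind(F_p)$ as in Table~$\ref{tab4}$, and $\mathrm{Sign}(S)\le 0$.
\end{cor}

In \S4, which is not needed for the above, we apply the same idea to $K_W+\frac14R$ and recover \cite[Theorem 0.4]{En2}.

\begin{thm}
Each fiber of a relatively minimal hyperelliptic fibration of genus $3$ is of one of $12$ types $(0),(\ty{I}),\dots,(\ty{XI})$, and $K_f^2=\frac83\chi_f+\sum_p\Ind(F_p)$, with $\Ind(F_p)$ as in Table~$\ref{tab3}$.
\end{thm}

The statements, the names of the types and the normalizations of the models are Enokizono's, but we use no result of \cite{En1} or \cite{En2}. We do not treat his algorithm for arbitrary genus or his proposition on multiple fibers. Lemma~\ref{key} imitates the first step in the classification of elliptic fibers, where the canonical divisor is shown to have degree zero on each component. Lemma~\ref{conic} is well known (cf.\ \cite[\S3]{KM}), and configurations like those of Lemma~\ref{five} occur in the study of log del Pezzo surfaces of index three \cite{CH,OT}. The treatment of triple points in \S4 goes back to Horikawa.

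\section{Preliminaries}

\subsection{Definition}
A ruled surface $\varphi\colon W\to B$ is a fibration of genus $0$, not necessarily relatively minimal. We denote its fiber over $p$ by $\Gamma_p$ and a general fiber by $\Gamma$.

\begin{defn}[\cite{En1}]
Let $R\sim 3\dd$ be a smooth, possibly disconnected, curve on a ruled surface $W$ with $R\Gamma=6$. Let $\theta\colon X\to W$ be the cyclic triple covering, given by $z^3=r$ in the line bundle $\mathcal{O}(\dd)$, where $r$ is an equation of $R$. The relatively minimal model $f\colon S\to B$ of the genus $4$ fibration $\varphi\circ\theta$ is a {\em primitive cyclic covering fibration of type $(4,0,3)$}.
\end{defn}

If a vertical $(-1)$-curve is disjoint from $R$, then $R$ and $\dd$ descend under its contraction, and $f$ is unchanged. So we assume, as in \cite{En2}, that {\em every vertical $(-1)$-curve of $W$ meets $R$}. We write $R=H+D$, with $H$ horizontal and $D$ vertical. These two curves are disjoint because $R$ is smooth.

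\subsection{Singularity indices and local signature}
Put $\alpha_0(F_p)=6-\#(H\cap\Gamma_p)$. Let $\alpha_1(F_p)+1$ be the number of components of $\Gamma_p$, and let $\varepsilon(F_p)$ be the number of those contained in $R$. The {\em Horikawa index} and the {\em local signature} are
\begin{equation}\label{local}
\Ind=\tfrac37\alpha_1+\varepsilon,\qquad
\sigma=-\tfrac{1}{15}(16\alpha_0+21\alpha_1-47\varepsilon).
\end{equation}
Remark~\ref{same} shows that these are the invariants used in \cite{En2}.

\section{Fibers of the ruled surface}

A fiber of a ruled surface arises from a smooth fiber by blow-ups. Hence it is a tree of smooth rational curves with normal crossings, and some component has multiplicity $1$. A $(-1)$-curve in it has at most two neighbors, since the fiber still has normal crossings after its contraction. If $m(C)$ is the multiplicity of a component $C$, then $\Gamma_pC=0$ reads
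\begin{equation}\label{bal}
-C^2\,m(C)=\sum_{C'\text{ a neighbor of }C}m(C').
\end{equation}

\begin{lem}\label{key}
We have $(K_W+\dd)C=0$ for every fiber component $C$. In a reducible fiber, $C$ is a $(-1)$-curve with $RC=3$, a $(-2)$-curve disjoint from $R$, or a $(-3)$-curve contained in $R$.
\end{lem}

\begin{proof}
Since $(K_W+\dd)\Gamma=-2+2=0$, we may assume that the fiber is reducible, and it is enough to prove $(K_W+\dd)C\ge0$ for all $C$. Put $c=-C^2\ge 1$, so that $K_WC=c-2$.

If $C\subset R$, then $3\dd C=RC=-c$ because $R$ is smooth. Thus $c\ge3$ and $(K_W+\dd)C=\frac23c-2\ge0$. If $C\not\subset R$, then $\dd C\ge0$, and $\dd C\ge1$ when $c=1$. Thus $(K_W+\dd)C=c-2+\dd C\ge0$. The cases of equality are the three listed.
\end{proof}

In particular, $D$ is the sum of the vertical $(-3)$-curves, and all neighbors of a $(-3)$-curve are $(-1)$-curves. Below, $c_m$ denotes a $(-c)$-curve of multiplicity $m$.

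\begin{lem}\label{conic}
A fiber of a ruled surface consisting of $(-1)$- and $(-2)$-curves is, for some $l\ge0$, a {\em chain} or a {\em fork}:
$$
1_1\ed\underbrace{2_1\ed\cdots\ed2_1}_{l}\ed1_1,
\qquad\qquad
1_2\ed\underbrace{2_2\ed\cdots\ed2_2}_{l}\;\Big\langle\begin{matrix}\,2_1\\ \,2_1\end{matrix}
$$
We call the two curves $2_1$ of a fork its {\em tips}.
\end{lem}

\begin{proof}
As $K_W\Gamma=-2$, the multiplicities of the $(-1)$-curves add up to $2$. Start at a $(-1)$-curve and apply \eqref{bal}. A curve $1_1$ has a single neighbor, of multiplicity $1$, and each $2_1$ that we reach has one further such neighbor. This gives a chain. The neighbors of a curve $1_2$ have total multiplicity $2$, so they are one $2_2$ or two $2_1$. The same holds for the further neighbors of each $2_2$ that we reach, while a $2_1$ has no further neighbor. This gives a fork.
\end{proof}

\begin{lem}\label{five}
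A fiber of $W$ containing a $(-3)$-curve is one of the following:
$$
\begin{array}{llll}
(\ty{IV})& 3_1\text{ with three neighbors }1_1,\quad &(\ty{VII})&1_1\ed3_1\ed1_2\ed3_1\ed1_1,\\
(\ty{V})&1_1\ed3_1\ed1_2\ed2_1,&(\ty{VIII})&3_1\ed1_3\ed3_2\ed1_3\ed3_1.\\
(\ty{VI})&3_1\ed1_3\ed2_2\ed2_1,
\end{array}
$$
\end{lem}

\begin{proof}
We use \eqref{bal} at each step. Take a $(-3)$-curve $A$ of least multiplicity, and rescale the multiplicities so that $m(A)=1$. A neighbor $E$ of $A$ either is an end of the tree, with $m(E)=1$, or has one more neighbor $C$, with $m(E)=1+m(C)$. In the latter case $-C^2m(C)\ge1+m(C)$. So $C^2\ne-1$, and $m(C)\ge1$: by this inequality if $C^2=-2$, and by the choice of $A$ if $C^2=-3$. The numbers $m(E)$ add up to $3$, so they are $(1,1,1)$, $(1,2)$ or $(3)$. The first case is (IV).

In the second case $m(C)=1$. If $C^2=-2$, then $C$ is an end and we get (V). If $C^2=-3$, then what we proved for $A$ applies to $C$, and we get (VII).

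In the third case $m(C)=2$. If $C^2=-2$, its further neighbors are $(-1)$- or $(-2)$-curves of total multiplicity $1$. Each has multiplicity at least $1$, so there is just one, an end $2_1$. This is (VI). If $C^2=-3$, its further neighbors are $(-1)$-curves of total multiplicity $3$. Each has multiplicity at least $2$, so there is just one, $1_3$. The next curve has multiplicity $1$ and must be an end $3_1$. This is (VIII).

In all five graphs the least multiplicity is $1$, so the rescaling was trivial.
\end{proof}

\begin{rem}\label{same}
In \cite{En2}, $\alpha_k$ $(k\ge1)$ counts the centers of multiplicity $3k$ or $3k+1$ on the branch curve when $W$ is obtained from a $\PP^1$-bundle by blow-ups. By Lemma~\ref{key}, $K_W+\dd$ is a pull-back from each intermediate surface. So each exceptional curve meets the branch curve with intersection number $3$, and its center has multiplicity $3$ or $4$. Thus $\alpha_1$ is as in \S1, and $\alpha_k=0$ for $k\ge2$. Since $D$ consists of $(-3)$-curves, the indices $\varepsilon$ and $\alpha_0$ of \cite{En2} are the number of these curves and the ramification of $H$ over $p$, as in \S1. The formulas of \cite[Theorem 1.5, Corollary 1.6]{En2} then become \eqref{local}.
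\end{rem}

\section{Fibers of primitive cyclic covering fibrations of type $(4,0,3)$}

By a {\em cubic} we mean a curve isomorphic to a plane curve $z^3=q(u,v)$, where $q\ne0$ is a cubic form. We denote it by $Q_i$ if $q$ has $3-i$ distinct zeros. Thus $Q_0$ is an elliptic curve, $Q_1$ is a cuspidal rational curve, and $Q_2$ consists of three concurrent lines. The {\em class} of a fiber is its configuration: the genera, multiplicities and incidences of its components, and the topological types of the singular points of its support.

\begin{thm}\label{main}
The classes of fibers of primitive cyclic covering fibrations of type $(4,0,3)$ are the following. Components meet transversally, except possibly in $(0)$ and $(\ty{III})$.
\begin{list}{}{\setlength{\leftmargin}{22mm}\setlength{\labelwidth}{19mm}\setlength{\labelsep}{3mm}\setlength{\itemsep}{2pt}}
\item[$(0_{i_1,\dots,i_m})$] The triple covering $z^3=\prod_s(u-a_s)^{i_s}$ of $\PP^1$, where the $a_s$ are distinct and $(i_1,\dots,i_m)$ is a partition of $6$.
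\item[$(\ty{I}_{i,j,l})$] $Q_i$ and $Q_j$, $0\le i\le j\le2$, joined by three chains of $l$ reduced $(-2)$-curves. For $l=0$ the cubics meet at three points.
\item[$(\ty{II}_{k,l})$] $2Q_k$, $0\le k\le2$, with three copies of the $(-2)$-curves of a fork attached.
\item[$(\ty{III}_{i,j})$] Two cubics meeting at one point, where the fiber is $u(z^3+u^{i+1})=0$, and having $j$ cusps elsewhere. Here $i=0$ and $j\le2$, or $i\in\{1,2\}$ and $j\le1$.
\item[$(\ty{IV}_k)$] Three irreducible cubics through one point, $k\le3$ of them cuspidal.
\item[$(\ty{V}_{i,j})$] $Q_i$ and $2Q_j$, $i,j\le1$, meeting at one point, with three reduced $(-2)$-curves attached to $2Q_j$.
\item[$(\ty{VI}_k)$] $3Q_k$, $k\le1$, with three chains $2_2\ed2_1$ attached.
\item[$(\ty{VII}_k)$] $2Q_0$ meeting each of two disjoint irreducible cubics once, $k\le2$ of them cuspidal.
\item[$(\ty{VIII})$] Two curves $3Q_0$ meeting at one point.
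\end{list}
Their numbers and invariants are given in Table~$\ref{tab4}$, where $k=6-m$ for $(0)$ and $k=i+j$ for $(\ty{I})$, $(\ty{III})$, $(\ty{V})$. In particular, $\sigma(F_p)<0$ whenever $F_p$ is singular.
\end{thm}

\begin{table}[ht]
\caption{Fibers of type $(4,0,3)$}\label{tab4}
\renewcommand{\arraystretch}{1.15}
\centering
$\begin{array}{|c|c|c|c|c|c|c|}\hline
\text{type}&\text{classes}&\alpha_0&\alpha_1&\varepsilon&7\,\Ind&-15\,\sigma\\ \hline
0&11&k&0&0&0&16k\\
\ty{I}&6\text{ for each }l&k&l+1&0&3(l+1)&16k+21l+21\\
\ty{II}&3\text{ for each }l&k+3&l+2&0&3(l+2)&16k+21l+90\\
\ty{III}&7&k+1&1&0&3&16k+37\\
\ty{IV}&4&k&3&1&16&16k+16\\
\ty{V}&4&k+2&3&1&16&16k+48\\
\ty{VI}&2&k+4&3&1&16&16k+80\\
\ty{VII}&3&k+1&4&2&26&16k+6\\
\ty{VIII}&1&4&4&3&33&7\\ \hline
\end{array}$
\end{table}

\begin{proof}
We first pull back the three kinds of curves in Lemma~\ref{key}. Over a $(-1)$-curve $E$ lies the cubic defined by the divisor $R|_E$ of degree $3$. A tree of $(-2)$-curves is simply connected and misses $R$, so three disjoint copies of it lie over it. Over a $(-3)$-curve lies a $(-1)$-curve, counted three times.

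Contract these disjoint $(-1)$-curves. The canonical divisor of the resulting surface pulls back to $\theta^*(K_W+2\dd-\frac13D)$. By Lemma~\ref{key}, its degree on a vertical curve equals that of $\frac13\theta^*H$, which is non-negative. Hence this surface is $S$. It remains to see how $H$ can meet $\Gamma_p$.

If $\Gamma_p$ is irreducible, then $H|_{\Gamma_p}$ gives one of the $11$ partitions of $6$, and we get $(0)$.

Suppose that $\Gamma_p$ is reducible and $H$ avoids its nodes. Then $H$ meets only the $(-1)$-curves. On a $(-1)$-curve with $b$ neighbors in $D$ it cuts out a divisor of degree $3-b$. If this divisor has $3-b-i$ distinct points, where $0\le i\le2-b$, the cubic is $Q_i$. So the chain gives (I), the fork gives (II), and the graphs of Lemma~\ref{five} give (IV)--(VIII). Up to the symmetries of the graphs, the choices of $i$ number $6,3,4,4,2,3,1$.

Suppose finally that $H$ passes through a node. Both components there are $(-1)$-curves, so $\Gamma_p$ is $1_1\ed1_1$. Being smooth, $H$ is tangent to at most one of them. In suitable coordinates $\Gamma_p$ is $uv=0$ and $H$ is $v=u^{i+1}$, with $0\le i\le2$. Then $X$ is $z^3=v-u^{i+1}$, and the fiber is $u(z^3+u^{i+1})=0$. Away from the node, $H$ cuts out divisors of degrees $2$ and $2-i$ on the two components. Letting $j$ be the number of their double points, we get the $3+2+2$ classes (III).

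In each case $\alpha_0$, $\alpha_1$ and $\varepsilon$ are read off from this description, and \eqref{local} gives the last two columns of the table. Thus $\sigma<0$, except for type $(0)$ with $k=0$, which is the smooth fiber.

The listed classes are distinct. Among the reduced fibers, only (I) has nodes. Of the others, (III) has two or four components, (IV) has three of arithmetic genus $1$, and $(0)$ is irreducible or has three smooth rational components. Among the non-reduced fibers, only (VI) and (VIII) have triple components, and only (VIII) is a multiple fiber. The types (II), (V), (VII) have respectively $0$, $1$, $2$ reduced components of arithmetic genus $1$. Within a type, the singular points and the number of $(-2)$-curves determine the indices. Example~\ref{exist} shows that every class occurs.
\end{proof}

\begin{cor}
We have $K_f^2=\frac{24}{7}\chi_f+\sum_p\Ind(F_p)$ and $\mathrm{Sign}(S)=\sum_p\sigma(F_p)\le0$.
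\end{cor}

\begin{proof}
Let $\alpha_0,\alpha_1,\varepsilon$ now denote the sums over all $p$. We have $K_\varphi^2=-\alpha_1$, and by Lemma~\ref{key} the class $\dd$ is numerically $a\Gamma-K_\varphi$ for some $a$. The usual formulas for cyclic coverings, and the Hurwitz formula for $H\to B$, give
\begin{align*}
K_f^2&=3(K_\varphi+2\dd)^2+\varepsilon=24a-3\alpha_1+\varepsilon,\\
\chi_f&=\tfrac12\dd(\dd+K_\varphi)+\dd(2\dd+K_\varphi)=7a-\alpha_1,\\
\alpha_0&=H(H+K_\varphi)=R(R+K_\varphi)+2\varepsilon=30a-6\alpha_1+2\varepsilon.
\end{align*}
Eliminate $a$, and use $\mathrm{Sign}(S)=K_f^2-8\chi_f$.
\end{proof}

\begin{exa}\label{exist}
We realize any given class, approximating a local branch curve as in \cite[Lemma 2.2]{En3}. Each graph of \S2 contracts to a smooth fiber, so it is the fiber $\Gamma_0$ over $t=0$ of a blow-up $W$ of $\PP^1\times\PP^1$ whose other fibers are smooth. Let $D$ be the sum of its $(-3)$-curves, and put $\dd=a\Gamma-K_W$ and $M=3\dd-D$.

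Let $U$ be the preimage of a small disc around $t=0$. Choose a disjoint union $H_0\subset U$ of smooth discs meeting $\Gamma_0$ with the contact orders that the class prescribes for $H$. Then $H_0$ and $M$ have the same degree on each component of $\Gamma_0$. As $U$ retracts to $\Gamma_0$ and $H^1(U,\mathcal{O})=0$, the curve $H_0$ is the divisor of a section $s_0$ of $M|_U$.

For $a\gg0$, Serre's theorems applied to $\varphi_*\mathcal{O}(M)$ show that $M$ has global sections congruent to $s_0$ modulo $t^2$, and that $|M-2\Gamma_0|$ has no base points off $\Gamma_0$. Let $H$ be the divisor of a general such section. It is smooth off $\Gamma_0$ by Bertini's theorem. By the congruence, it is smooth along $\Gamma_0$ and meets $\Gamma_0$ as $H_0$ does. So $R=H+D$ is a smooth member of $|3\dd|$, and $F_0$ is in the given class.
\end{exa}

\section{Fibers of hyperelliptic fibrations of genus $3$}

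A relatively minimal hyperelliptic fibration $f$ of genus $3$ comes from a double covering of a $\PP^1$-bundle $W_0\to B$, branched along a reduced curve $R\sim2\dd$ with $R\Gamma=8$. As in \cite{En2}, we assume that the horizontal part $H$ of $R$ has multiplicity at most $4$ everywhere. This is possible because an elementary transformation at a point of higher multiplicity lowers the arithmetic genus of $H$.

We use the following standard facts \cite[II.8, III.7, V.22]{BHPV}. On blowing up a point of multiplicity $m$, one replaces $R$ by its total transform minus $2[m/2]$ times the exceptional curve; we keep the letters $R$, $H$, $\dd$, $K$ on all surfaces. Any sequence of such blow-ups at singular points of $R$ is finite. A singular point is {\em negligible} if it is a double point, or a triple point over which the proper transform has no triple point. Otherwise it is {\em essential}. If no essential point is left, the double covering has only rational double points. The canonical divisor of its minimal resolution $X$ is then the pull-back of $K+\dd$, and
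\begin{equation}\label{double}
K_{X/B}^2=2(K_\varphi+\dd)^2,\qquad \chi_f=\tfrac12\dd(\dd+K_\varphi).
\end{equation}

\subsection{Essential singularities}
Call a fiber component {\em black} if it lies in $R$, and {\em white} otherwise. Blow up points of multiplicity $4$ or $5$ until none is left, and let $\Gamma_p$ be the fiber at this stage. Each of these blow-ups replaces $4K+R$ by its pull-back. Hence $(4K+R)C=0$ for every component $C$ of $\Gamma_p$. With $c=-C^2$, this says
\begin{equation}\label{budget}
RC=8-4c\quad(C\text{ white}),\qquad (R-C)C=8-3c\quad(C\text{ black}).
\end{equation}
These numbers are non-negative, so $c\le2$. By Lemma~\ref{conic}, {\em $\Gamma_p$ is irreducible, a chain or a fork.}

Now let $x$ be an essential triple point. Blow it up, with exceptional curve $E$. The proper transform of $R$ meets $E$ only at its triple point $x'$. Blow up $x'$, which has multiplicity $4$ on the new branch curve, with exceptional curve $E'$. We call this pair of blow-ups a {\em round}. After it, $E$ is a black $(-2)$-curve isolated in $R$, and $E'$ is white with $(R-E)E'=3$. So $E'$ carries at most one essential point, again a triple point, and we repeat. The number of rounds is the {\em depth} $\delta(x)$.

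Call a component $C$ through $x$ {\em tangent} if its proper transform contains $x'$. Then
\begin{equation}\label{cost}
\begin{array}{ll}
(RC)_x\ge3,\ \text{ and }(RC)_x\ge6\text{ if $C$ is tangent}&\quad(C\text{ white}),\\[2pt]
C\text{ is tangent, and }((R-C)C)_x\ge4\delta(x)&\quad(C\text{ black}).
\end{array}
\end{equation}
Indeed, a black $C$ is a branch of $R$. So it passes through both centers of every round, and the proper transform of $R-C$ has multiplicity $2$ at each of them.

\subsection{Classification}
A fiber is of type $(0)$ if $R$ has no essential point on the corresponding fiber of $W_0$; we then put $\Ind=0$. The other types are described in Table~\ref{tab3}. There a point of depth $0$ means no point. Unless stated otherwise, the essential triple points are not nodes of $\Gamma_p$, and no white component is tangent at them. If $\Gamma_p$ is reducible, they lie on distinct $(-1)$-curves.

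In type $(\ty{I}_{i,j,k})$, the index $j$ describes one end of the string of black curves, and $k$ describes the other. We put $j=\infty$ if that end carries a point of depth $1$. We have $1\le j<\infty$ if it meets a white $(-1)$-curve carrying a point of depth $j-1$. Otherwise $j=0$. Put $w_0=0$, $w_\infty=\frac53$, and $w_j=\frac53j-1$ for $1\le j<\infty$.

\begin{table}[ht]
\caption{Hyperelliptic fibers of genus $3$}\label{tab3}
\renewcommand{\arraystretch}{1.25}
\centering\footnotesize
\begin{tabular}{|l|l|l|l|l|}\hline
type&$\Gamma_p$&black curves&depths&$\Ind$\\ \hline
$\ty{I}_{i,j,k}$&irreducible or chain&$i+1$ consecutive&see the text&$\frac23i+w_j+w_k$\\
$\ty{II}_{i,j,k}$&the same, $i+1$ curves&none&$j$ and $k$&$\frac23i+\frac53(j+k)$\\
$\ty{III}_{i,j}$&fork, $l=i$ (see the proof)&tips, isolated in $R$&$j$&$\frac23i+\frac53j+\frac83$\\
$\ty{IV}_{i,j}$&fork, $l=i$&none&$j$&$\frac23i+\frac53j+\frac43$\\
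$\ty{V}_j$&fork, $l=0$&one tip&$j$&$\frac53j+\frac43$\\
$\ty{VI}_j$&irreducible&none&$j+1$, tangent&$\frac53j+\frac53$\\
$\ty{VII}_0$&fork, $l=0$&all&$0$&$\frac43$\\
$\ty{VII}_j$, $j\ge1$&fork, $l=1$&the $(-2)$-curves&$j-1$&$\frac53j+\frac13$\\
$\ty{VIII}_j$, $j\ge1$&chain, $l=0$&none&$j$, at the node&$\frac53j+\frac23$\\
$\ty{IX}$&fork, $l=0$&tips, not isolated&$0$&$\frac43$\\
$\ty{X}$&chain, $l=0$&one&$1$, at the node&$\frac73$\\
$\ty{XI}$&irreducible&$\Gamma_p$&$2$&$\frac{10}3$\\ \hline
\end{tabular}
\end{table}

\begin{thm}
Every fiber of $f$ is of type $(0)$ or of a type in Table~$\ref{tab3}$, and $K_f^2=\frac83\chi_f+\sum_p\Ind(F_p)$.
\end{thm}

\begin{proof}
Assume first that $R$ has multiplicity at most $3$ along $\Gamma_p$, and compare \eqref{cost} with \eqref{budget}. An irreducible white fiber carries either at most two essential points, at which it is not tangent (II), or a single one, at which it is tangent (VI). On an irreducible black fiber the depths add up to at most $2$, giving (I) or (XI). A $(-2)$-curve carries no essential point. A $(-1)$-curve carries at most one, which has depth $1$ if the curve is black. If a node is essential, the fiber thus consists of two $(-1)$-curves. They cannot both be tangent, so they are not both black, and we get (VIII) or (X).

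It remains to color the chains and forks. A white $(-2)$-curve misses $R$, so its neighbors are white. Hence a chain is entirely white (II), or its white curves are among its ends (I). In a fork with $l=0$, a white tip forces the middle curve to be white, giving (IV) or (V). If both tips are black, we get (IX) or $(\ty{VII}_0)$. In these two cases $H$ meets the middle curve with intersection number $2$ or $3$ respectively, which is too small for \eqref{cost}. A fork with $l\ge1$ is entirely white (IV), or all its $(-2)$-curves are black. In the latter case the curve $C$ joining the tips has $(R-C)C=2$, so its third neighbor is white. Then $l=1$, and we get (VII).

Next suppose that $R$ has a point of multiplicity at least $6$. It must be a node between two black curves, at which $H$ has multiplicity $4$. By \eqref{budget} both are $(-1)$-curves, so they form the whole fiber. The analysis above uses only intersection numbers, and applied to $H$ in place of $R$ it gives type $(\ty{IV}_{i,j})$. Perform the same blow-ups on $R$, and let $\Gamma_p$ now denote the resulting fork. The branch curve is that of $(\ty{IV}_{i,j})$ plus the two tips, which are disjoint from it. This is (III).

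We now carry out all rounds. Let $D$ be the sum of the curves $E$ of the rounds and of the tips in type (III). Over $D$ lie disjoint $(-1)$-curves of $X$. To see that contracting them gives $S$, we check that $P=2K+R-D$ is non-negative on vertical curves. Before the rounds $PC=4-2c$; in type (III) this follows from type (IV). A round gives $PE=0$ and $PE'=1$. For $C$ through its center, it lowers $PC$ by $1$, or by $2$ if $C$ is tangent. If $C$ is white, $(R-D)C$ drops by three times as much and stays non-negative. So the total loss is at most $(8-4c)/3\le4-2c$, and at most $1$ for a curve $E'$. If $C$ is black, the total loss is at most $2[(8-3c)/4]=4-2c$ by \eqref{cost}. Thus $PC\ge0$ in all cases.

Finally, the expression for $K_{X/B}^2-\frac83\chi_f$ given by \eqref{double} vanishes on $W_0$, where $K_\varphi^2=0$ and $\dd$ is numerically $a\Gamma-2K_\varphi$. A blow-up with $[m/2]=h$ increases it by $\frac23(h-1)(3-h)$. This is $\frac23$ for $m=4,5$ and zero for $m=3,6$. Each component of $D$ adds $1$ on passing to $S$. So if $\Gamma_p$ has $N+1$ components, the fiber contributes
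$$
\tfrac23N+\tfrac53\sum_x\delta(x),
$$
plus $2-\frac23$ in type (III). This is the last column of the table.
\end{proof}

\begin{rem}
In \cite[Definition 4.6]{En2} the types are named by the color of the fiber of $W_0$ and by the sequences of multiplicities of the infinitely near essential points along it. These can be read off from Table~\ref{tab3}. The proper transform of that fiber is black as soon as some component of $\Gamma_p$ is. In a chain, its neighbors come from distinct points. In a fork it is a tip, and two infinitely near points on it produce the other tip and their common neighbor. The sequences for a white fiber are therefore
$$
\ty{II}:(4)\text{ or }(3),\qquad \ty{IV}:(4,4),\qquad \ty{VI}:(3,4),\qquad \ty{VIII}:(4,3),
$$
and those for a black fiber are
\begin{gather*}
\ty{I}:(5),\ (4)\text{ or }(3,4),\qquad \ty{III}:(5,6),\qquad \ty{V}:(4,4),\qquad \ty{VII}:(5,5),\\
\ty{IX}:(5,4),\qquad \ty{X}:(4,3,4),\qquad \ty{XI}:(3,4,3,4).
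\end{gather*}
This is the list in \cite{En2}. The indices agree as well, since a point of depth $j$ is what is called there a point of type $(3\text{-}4)^j$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHPV}
W. Barth, K. Hulek, C. Peters and A. Van de Ven, Compact Complex Surfaces, 2nd ed., Springer, 2004.

\bibitem{CH}
A. Corti and L. Heuberger, Del Pezzo surfaces with $\frac13(1,1)$ points, arXiv:1505.02092.

\bibitem{En1}
M. Enokizono, Slopes of fibered surfaces with a finite cyclic automorphism, Michigan Math. J. \textbf{66} (2017), 125--154.

\bibitem{En2}
M. Enokizono, Fibers of cyclic covering fibrations of a ruled surface, Tohoku Math. J. (2) \textbf{71} (2019), 327--358; arXiv:1505.03904.

\bibitem{En3}
M. Enokizono, Slope equality of non-hyperelliptic Eisenbud--Harris special fibrations of genus $4$, arXiv:1804.06370.

\bibitem{Ho}
E. Horikawa, On algebraic surfaces with pencils of curves of genus $2$, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 79--90.

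\bibitem{KM}
S. Keel and J. McKernan, Rational curves on quasi-projective surfaces, Mem. Amer. Math. Soc. \textbf{140} (1999), no. 669.

\bibitem{Ko}
K. Kodaira, On compact analytic surfaces II, Ann. of Math. \textbf{77} (1963), 563--626.

\bibitem{NU}
Y. Namikawa and K. Ueno, The complete classification of fibres in pencils of curves of genus two, Manuscripta Math. \textbf{9} (1973), 143--186.

\bibitem{OT}
H. Ohashi and S. Taki, K3 surfaces and log del Pezzo surfaces of index three, arXiv:1012.0240.

\end{thebibliography}
\end{document}
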